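\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{te}{Theorem}[section]
\newtheorem{fac}[te]{Fact}
\newtheorem{cla}[te]{Claim}
\newtheorem{cor}[te]{Corollary}
\newcommand{\dok}{\noindent{\bf Proof. }}
\newcommand{\kdok}{\hfill$\Box$\par\vspace*{2mm}}
\newcommand{\CT}{{\mathcal T}}
\newcommand{\BL}{{\mathbb L}}
\newcommand{\BK}{{\mathbb K}}
\newcommand{\eq}{^{\rm eq}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Pa}{Pa}
\DeclareMathOperator{\id}{id}
\begin{document}

\begin{center}
{\large\bf BOREL COMPLETENESS OF THEORIES\\[1mm] WITH A DISCRETE LINEAR ORDER}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A countable complete first order theory $\CT$ is {\it Borel complete} iff isomorphism of
countable graphs is Borel reducible to isomorphism of its countable models. Tanovi\'c proved
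that $\CT$ has continuum many countable models if it defines an infinite discrete linear order,
and raised the question whether $\CT$ must be Borel complete. We show that the answer is positive
if $\CT$ is small. It is also positive if $\CT$ is sequential; so each completion of ${\rm PA}^-$
or of ZF, in any countable language, is Borel complete. In general the answer is negative: every
theory is interpretable in a complete theory whose isomorphism relation is Borel bireducible with
equality of countable sets of reals, and there is a discretely ordered structure whose theory has
this complexity. No lower complexity is possible.
\end{abstract}

\section{Introduction}\label{S1}

This paper answers a question of Tanovi\'c \cite{Tan} about the classification of countable models
of theories with a discrete order. All theories are complete, have infinite models and are in
countable languages. For a theory $\CT$, let $\cong_\CT$ be the isomorphism relation on its models
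with domain $\omega$. For equivalence relations $E$ and $E'$, we write $E\leq_B E'$ iff there is a
Borel mapping $f$ such that $x\,E\,y\Leftrightarrow f(x)\,E'f(y)$, and $E\sim_B E'$ iff
$E\leq_B E'\leq_B E$. The theory $\CT$ is {\it Borel complete} iff isomorphism of the countable
structures of any countable language is $\leq_B\;\cong_\CT$. In that case $\cong_\CT$ is not a Borel
relation \cite{FS}.

Rubin \cite{Rub} counted the countable models of theories of linear orders with unary predicates,
and Shelah \cite{She} those of ordered theories with Skolem functions. Tanovi\'c \cite{Tan} proved
that a definable infinite discrete linear order yields continuum many countable models, whatever
the remaining structure is, and raised the question whether such a theory is Borel complete.
Borel completeness has been established when the remaining structure is very tame or very strong.
Rast \cite{Ras} determined the complexity of $\cong_\CT$ for linear orders with unary predicates,
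and Rast and Sahota \cite{RS} did so for o-minimal theories. Coskey and Kossak \cite{CK} proved
Borel completeness for the completions of Peano arithmetic, and Clemens, Coskey and Dworetzky
\cite{CCD} for models of ZFC. We know of no earlier answer to the general question, or to its
restriction to small theories (those with countably many complete types over $\emptyset$).

We use two results on Borel reducibility. By $F_2$ we denote the Borel equivalence relation on
$(2^\omega)^\omega$ which identifies two sequences iff they have the same range.

\begin{te}[Friedman and Stanley \cite{FS}]\label{TFS}
The class of countable linear orders is Borel complete.
\end{te}

\begin{te}[Marker \cite{Mar}]\label{TM}
If $\CT$ is not small, then $F_2\leq_B\;\cong_\CT$.
\end{te}

The method for the positive results comes from Kurili\'c's proof of Vaught's conjecture for almost
chainable theories \cite{Kur}. There a model is chained by a linear order over a finite kernel, and
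this gives a mapping from orders to models. Its fibres are small because, by a theorem of Gibson,
Pouzet and Woodrow \cite{GPW}, two orders chaining one structure differ very little. Our models are
not almost chainable, but the set of realizations of one type in them will be chained over a finite
kernel. We show that two such chains in one model agree on a final segment of one of them, up to
reversal. On a Borel complete class of orders this makes the fibres trivial.

Section \ref{S2} deals with pseudofinite intervals, and Section \ref{S3} with the comparison of two
chains. In Section \ref{S4} we prove that small theories with an infinite discrete order, and all
sequential theories, are Borel complete (Theorem \ref{T4}). Hence $F_2\leq_B\;\cong_\CT$ for every
theory with an infinite discrete order. In Section \ref{S5} a separate construction shows that this
bound is attained (Theorem \ref{T5}), so that the unrestricted question has a negative answer.

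Several ingredients are adapted from earlier work. Claim \ref{Cpure} is in substance due to Pillay
and Steinhorn \cite{PS} and Tanovi\'c \cite{Tan}; we prove it in the form which we need. Recovering
an order from the realizations of a minimal type is Gaifman's technique, used in \cite{CK}, and
partition theorems inside a nonstandard interval are a familiar tool for models of arithmetic
\cite{KS}. Bounding a model which omits a type by labelling its points with reals goes back to the
classical examples concerning Hanf numbers.

\section{Preliminaries. Pseudofinite intervals}\label{S2}

In Sections \ref{S2}--\ref{S4} we work in a large saturated model of $\CT\eq$ and identify a model
$M$ with $M\eq$. Two tuples are {\it interdefinable over} $A$ iff each is in the definable closure,
$\dcl$, of $A$ and the other. For a type $p$, $p(M)$ is the set of its realizations in $M$. For a
linear order $\BL$, $\BL^*$ is its reverse and $\Pa(\BL)$ is the set of its partial automorphisms.
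The order type of the rationals is $\eta$. The standard facts on atomic models and omitting types
can be found in \cite{Hod}. Smallness is preserved by passing to $\CT\eq$ and by naming finitely many
parameters.

A linear order is {\it discrete} iff each non-maximal element has an immediate successor and each
non-minimal element has an immediate predecessor. We say that $\CT$ {\it has an infinite discrete
order} iff such an order is definable, with parameters, in a model of $\CT\eq$. Such an order has a
convex subset of type $\omega$ or $\omega^*$. Reversing it if necessary and passing to a final
segment, we obtain
\begin{equation}\label{ED}
\mbox{a linear order $D$, definable over a finite tuple $\bar d$, with an initial segment of type $\omega$.}
\end{equation}
We identify that segment with $\omega$ and call its elements {\it standard}. They belong to
$\dcl(\bar d)$.

A complete type over $\bar d$ is a {\it limit type} iff each of its formulas is satisfied by
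infinitely many standard elements. Limit types exist by compactness. Let $a$ realize one of them and
put
$$
\bar e:=\bar d a,\qquad D_a:=[0,a].
$$
A formula over $\bar d$ which is true of all standard elements is true of $a$; we call this
{\it transfer}. For example, $D_a$ is an infinite discrete order.

\begin{fac}\label{Flex}
(a) Each non-empty subset of $D_a^m$ definable with parameters has a lexicographically least element.

(b) Let $\varphi(\bar y)$ and $\theta(\bar x,\bar y)$ be formulas over a set $A\supset\bar e$, where
$\varphi$ is consistent and $|\bar x|=m$. Then there is a consistent formula $\varphi'(\bar y)$ over
$A$, implying $\varphi$, such that the set
$\theta(D_a^m,\bar b):=\{\bar x\in D_a^m:\theta(\bar x,\bar b)\}$ is the same for all $\bar b$
satisfying $\varphi'$. In particular, that set is definable over $A$.
\end{fac}
\dok
For a given formula, statement (a) with the parameters universally quantified is true for each
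standard element in place of $a$. So it follows by transfer.

For (b), compare two subsets of $[0,v]^m$ at the lexicographically first point where they differ.
For standard $v$ this is a linear order on a finite set, so each non-empty family of subsets has a
least member. By transfer, again with the parameters universally quantified, the family
$\{\theta(D_a^m,\bar b):\varphi(\bar b)\}$ has a unique least member. Let $\varphi'(\bar y)$ say that
$\varphi(\bar y)$ holds and that $\theta(D_a^m,\bar y)$ is this member.
\kdok

\paragraph{Sequential theories}
We call $\CT$ {\it sequential} iff (\ref{ED}) holds with $\bar d=\emptyset$ and there is a formula
$\beta(i,y,z)$, with $i$ ranging over $D$ and $y,z$ over the home sort, such that in each model
\begin{equation}\label{Eseq}
\mbox{for all $n\in\omega$ and $y_0,\dots,y_n$ there is $z$ such that }
\textstyle\bigwedge_{i\leq n}\forall y\,(\beta(i,y,z)\Leftrightarrow y=y_i).
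\end{equation}
Only sequences of standard length occur here, and no induction is assumed. So the theories which are
sequential in the usual, parameter-free, sense \cite{Pud} have this property. Examples are all
complete extensions, in any countable language, of ZF, of Kripke--Platek set theory, and of
${\rm PA}^-$ \cite{Jer}.

Iterating (\ref{Eseq}), for each $m$ we obtain one formula which codes all functions from $[0,n]^m$
to the home sort, for all standard $n$. In particular, we can quantify over all $m$-ary relations on
$[0,n]$, uniformly in $n$.

We will also need the following combination of the finite forms of Ramsey's theorem and of the
canonical partition theorem of Erd\H{o}s and Rado \cite{ER}.

\begin{fac}\label{FR}
For all $m,r\geq 1$ there is $R$ with the following property. If $X$ is a linear order with at least
$R$ elements, $\varphi$ is an $m$-ary relation on $X$ and $t$ is a function with domain $X^m$, then
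there is $Z\subset X$ such that $|Z|\geq r$ and, for $\bar x,\bar y$ ranging over the increasing
$m$-tuples from $Z$,
\begin{itemize}\itemsep -1mm
\item[\rm (R1)] $\varphi(\bar x)\Leftrightarrow\varphi(\bar y)$;
\item[\rm (R2)] for some fixed $S\subset\{1,\dots,m\}$ we have
$t(\bar x)=t(\bar y)\Leftrightarrow\bar x\upharpoonright S=\bar y\upharpoonright S$;
\item[\rm (R3)] if $t(\bar x)\in Z$, then $t(\bar x)$ is a term of $\bar x$.
\end{itemize}
\end{fac}
\dok
All three conditions pass to subsets, and the quoted theorems give (R1) and (R2). For (R3), colour
an increasing $(m+1)$-tuple by the set of those $j$ for which its $j$-th term is the value of $t$ at
the remaining terms. On a homogeneous set with at least $m+2$ elements the colour is empty, because
in a suitable tuple the $j$-th term can be changed while the others are kept.
\kdok

\section{Chains over a finite kernel}\label{S3}

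Let $M\models\CT$ and let $\BL$ be a linear order. An {\it $\BL$-chain in $M$} is a triple
$\langle\bar e,p,\lambda\rangle$ of the following kind. The {\it kernel} $\bar e$ is a finite tuple
from $M$, $p$ is a complete type over $\bar e$ of an element of an $\bar e$-definable linear order,
and $\lambda:p(M)\rightarrow\BL$ is a non-decreasing surjection such that
\begin{itemize}
\item[(C1)] if $\lambda(x)=\lambda(y)$, then $x$ and $y$ are interdefinable over $\bar e$.
\end{itemize}
In addition, for each finite tuple $\bar c$ from $M$ there is a finite set $F_0\subset\BL$, a
{\it support} of $\bar c$, such that for each finite $F$ with $F_0\subset F\subset\BL$ and
$A_F:=\bar e\cup\bar c\cup\lambda^{-1}[F]$ we have
\begin{itemize}\itemsep 0mm
\item[(C2)] $p(M)\cap\dcl(A_F)=\lambda^{-1}[F]$;
\item[(C3)] if $\bar x,\bar y\in p(M)^m$, the tuples $\lambda\bar x$ and $\lambda\bar y$ are strictly
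increasing and avoid $F$, and
$\id_F\cup\{\langle\lambda(x_i),\lambda(y_i)\rangle:1\leq i\leq m\}\in\Pa(\BL)$, then
$\tp(\bar x/A_F)=\tp(\bar y/A_F)$.
\end{itemize}
For a linear order $\BL$ let
$$
\BL^\sharp:=\sum_{n\in\omega}\Big(3+\eta+\sum_{l\in\BL}(2+\eta)+4+\eta+5+\eta\Big).
$$
An isomorphism of models need not respect kernels. The following theorem deals with this difficulty.

\begin{te}\label{T3}
Let $\langle\bar e,p,\lambda\rangle$ be an $\BL^\sharp$-chain and $\langle\bar e',p',\lambda'\rangle$
a $\BK^\sharp$-chain in the same model $M$. Suppose that for some finite tuple $\bar c$ from $M$
\begin{equation}\label{Edep}
\mbox{each $y\in p'(M)$ is interdefinable over $\bar c$ with a finite, possibly empty, tuple from $p(M)$.}
\end{equation}
Then $\BK\cong\BL$.
\end{te}
The theorem follows from two claims. The first one plays the role which the theorem of Gibson, Pouzet
and Woodrow has in \cite{Kur}.

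\begin{cla}\label{Ctwo}
Let $\langle\bar e,p,\lambda\rangle$ be an $\BL$-chain and $\langle\bar e',p',\lambda'\rangle$ an
$\BL'$-chain in $M$, where $\BL'$ is non-empty and has no largest element. If (\ref{Edep}) holds, then
a non-empty final segment of $\BL'$ is isomorphic to a convex subset of $\BL$ or of $\BL^*$.
\end{cla}
\dok
First we find a set of parameters which suits both chains. We can assume that $\bar c$ contains
$\bar e$ and $\bar e'$. Let $F_0\subset\BL$ be a support of $\bar c$, and let $\bar c_1$ consist of
$\bar c$ and one point of $\lambda^{-1}(l)$ for each $l\in F_0$. Let $F'\subset\BL'$ be a non-empty
support of $\bar c_1$ and let $A:=\bar c_1\cup\lambda'^{-1}[F']$. For each $l\in F'$ choose a point of
$\lambda'^{-1}(l)$ and a tuple given for it by (\ref{Edep}). Let $F$ consist of $F_0$ and the
$\lambda$-values of the terms of these tuples. By (C1),
$$
\dcl(A)=\dcl(\bar c\cup\lambda^{-1}[F]).
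$$
So (C3) holds over $A$ for both chains, with $F$ and $F'$ respectively. By (C1) and (C2), for each
tuple $\bar x$ from $p(M)$ we have
\begin{equation}\label{Ecl}
p(M)\cap\dcl(A\cup\bar x)=\lambda^{-1}[F\cup\lambda\bar x],
\end{equation}
and the corresponding equality holds for the second chain.

Let $J':=\{l\in\BL':l>\max F'\}$ and $Q:=\lambda'^{-1}[J']$. The set $J'$ is infinite. By (C3), $Q$ is
the set of all realizations in $M$ of one complete type over $A$, and
\begin{equation}\label{Epairs}
\mbox{all pairs $\langle y,y^*\rangle\in Q^2$ with $\lambda'(y)<\lambda'(y^*)$ have the same type over $A$.}
\end{equation}
Take $y\in Q$ and a tuple $\bar x=\langle x_1,\dots,x_m\rangle$ from $p(M)$ interdefinable with $y$
over $A$. By (C1) we can assume that $\lambda\bar x$ is strictly increasing and avoids $F$. Let $R$ be
the set of realizations of $\tp(\bar x/A)$ in $M$. By (C3) and (\ref{Ecl}), $R$ consists of the tuples
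$\bar z\in p(M)^m$ such that $\lambda\bar z$ is strictly increasing and, for each $k$, the points
$\lambda(z_k)$ and $\lambda(x_k)$ lie in the same open interval of the partition of $\BL$ determined
by $F$.

Interdefinability gives an $A$-definable function $u=\langle u_1,\dots,u_m\rangle$ which maps $Q$
bijectively onto $R$ and has an $A$-definable inverse there. By (\ref{Ecl}), two tuples from $R$ are
interdefinable over $A$ iff they have the same $\lambda$-values, and the analogous statement holds in
$Q$. Hence $u$ induces a bijection from $J'$ onto $\{\lambda\bar z:\bar z\in R\}$. The latter set is
therefore infinite, so for some $i$ the interval $J$ containing $\lambda(x_i)$ is infinite.

Since $J$ is infinite, there are two tuples in $R$ which differ only in the $i$-th term and have
different $\lambda$-values there. By (\ref{Epairs}), for $k\neq i$ we obtain $u_k(y)=u_k(y^*)$ for all
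$y,y^*\in Q$ with $\lambda'(y)\neq\lambda'(y^*)$. Thus $u_k$ is constant on $Q$. It follows that
$\lambda(x_k)\notin J$, since otherwise the $k$-th term would vary in $R$. Consequently
$\lambda'(y)\mapsto\lambda(u_i(y))$ is a bijection from $J'$ onto $J$. By (\ref{Epairs}) it is
increasing or decreasing.
\kdok

\begin{cla}\label{Ccode}
If a non-empty final segment of $\BK^\sharp$ is isomorphic to a convex subset of $\BL^\sharp$ or of
$(\BL^\sharp)^*$, then $\BK\cong\BL$.
\end{cla}
\dok
A {\it block} of a linear order is a class of the relation ``there are finitely many points between
$x$ and $y$''. The blocks of $\BL^\sharp$ with more than one point are exactly the displayed copies of
$2$, $3$, $4$ and $5$. The given isomorphism maps each block of the final segment, except possibly the
first one, onto a block.

Choose a block of size $3$ in the final segment which is not its first block. The next block of size
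at least $3$ has size $4$. In $(\BL^\sharp)^*$ the next such block after a block of size $3$ has size
$5$, if it exists. So the isomorphism is into $\BL^\sharp$. The blocks of size $2$ between our two
blocks are ordered as $\BK$, and those between their images are ordered as $\BL$.
\kdok

\noindent
{\bf Proof of Theorem \ref{T3}.}
The order $\BK^\sharp$ has no largest element, so we apply Claim \ref{Ctwo} and then
Claim \ref{Ccode}.
\kdok

\section{Borel completeness}\label{S4}

The aim of this section is the following statement.

\begin{te}\label{T4}
A theory $\CT$ is Borel complete in each of the following cases:

(A) $\CT$ is small and has an infinite discrete order;

(B) $\CT$ is sequential.
\end{te}

In both cases, to each linear order $\BL$ with domain $\omega$ we will assign a countable model
$M_\BL$ of $\CT$ and an $\BL$-chain in it so that
\begin{itemize}\itemsep 0mm
\item[(M1)] the mapping $\BL\mapsto M_\BL$ is Borel and preserves isomorphism;
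\item[(M2)] if $M_\BL$ and $M_{\BL'}$ are identified by an isomorphism, then their two chains, taken
in one of the two possible orders, satisfy (\ref{Edep}).
\end{itemize}
This is sufficient. Indeed, the mapping $\BL\mapsto\BL^\sharp$ is Borel and preserves isomorphism, so
by Theorem \ref{T3} we have
$$
\BK\cong\BL\;\Leftrightarrow\;M_{\BK^\sharp}\cong M_{\BL^\sharp},
$$
and Theorem \ref{TFS} applies.

\subsection{Case A: small theories}

Take $D$ and $\bar d$ as in (\ref{ED}). The limit types form a non-empty countable compact space, which
has an isolated point. Let a formula $\chi$, defining a subset of $D$, isolate it among the limit
types. Then $\chi$ has infinitely many standard solutions, and no formula over $\bar d$ divides them
into two infinite parts. Replacing $D$ by the set defined by $\chi$, we keep (\ref{ED}) and obtain
\begin{equation}\label{Emin}
\mbox{each $\bar d$-definable subset of $D$ meets $\omega$ in a finite or cofinite set.}
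\end{equation}
Let $a$, $\bar e$ and $D_a$ be as in Section \ref{S2}, for this $D$. Distances in $D_a$ take values in
$\omega\cup\{\infty\}$.

\begin{cla}\label{Cpure}
The type over $\bar e$ of a tuple $x_1\leq\dots\leq x_m$ from $D_a$ is determined by the distances
between consecutive terms of $\langle 0,x_1,\dots,x_m,a\rangle$.
\end{cla}
\dok
We show by induction on $m$ that for each formula $\varphi(x_1,\dots,x_m)$ over $\bar d$ there is $k$
such that, for standard $0=x_0\leq x_1\leq\dots\leq x_m$, the truth of $\varphi$ depends only on the
numbers $\min\{k,x_{i+1}-x_i\}$. By transfer the same description is then valid for tuples from $D_a$,
including those whose last term is $a$, and the claim follows.

For $m=1$ this is (\ref{Emin}). Consider a formula $\varphi(\bar x,y)$, where $|\bar x|=m\geq 1$. For
standard $n$ let $f(n)$ be the least $z<n$ such that $\varphi(\bar x,n)$ and $\varphi(\bar x,n+1)$
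have different truth values for some $\bar x\in[0,z]^m$. If there is no such $z$, let $f(n)=n$. The
function $f$ is given by a formula over $\bar d$.

By (\ref{Emin}), for each standard $\bar x$ the truth value of $\varphi(\bar x,n)$ is eventually
constant. Hence $f(n)\rightarrow\infty$. So $f(n+1)>f(n)$ holds for infinitely many $n$ and, by
(\ref{Emin}), for all large $n$. Therefore there is $k\geq 1$ such that $f(n)>n-k$ for all $n$. For
standard $x_1\leq\dots\leq x_m\leq y$ this gives
$$
\varphi(\bar x,y)\Leftrightarrow\varphi\big(\bar x,\;x_m+\min\{k,y-x_m\}\big).
$$
It remains to apply the induction hypothesis to the formulas $\varphi(\bar x,x_m+j)$, $j\leq k$.
\kdok

Let $p$ be the type over $\bar e$ of an element of $D_a$ at infinite distance from $0$ and from $a$.
For a given $\BL$, choose an increasing family $I=\{a_l:l\in\BL\}$ of realizations of $p$ at pairwise
infinite distances. For $F\subset\BL$ let $I_F:=\{a_l:l\in F\}$.

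\begin{cla}\label{Catom}
If $F$ is finite and $\psi(\bar y)$ isolates a complete type over $\bar e\cup I_F$, then for each
formula $\theta(\bar x,\bar y)$ over $\bar e$ the set $\theta(D_a^m,\bar b)$ is the same for all
$\bar b$ satisfying $\psi$. Consequently, the isolated types over $\bar e\cup I$ are dense.
\end{cla}
\dok
Apply Fact \ref{Flex}(b) to $\psi$ and $\theta$. The resulting formula is equivalent to $\psi$, because
$\psi$ is complete. This proves the first statement. Since $I\subset D_a$, it follows that $\psi$
isolates a complete type over $\bar e\cup I$. Each consistent formula over $\bar e\cup I$ is over
$\bar e\cup I_F$ for some finite $F$ and, by smallness, is implied by such a formula $\psi$.
\kdok

Let $M_\BL$ be the countable model which is atomic over $\bar e\cup I$. By Claim \ref{Cpure}, the
complete theory with constants for $\bar e$ and for the elements $a_l$ depends only on $\BL$, and it
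does so continuously. The Henkin construction of an atomic model, with the first admissible formula
chosen at each step, is arithmetical in that theory. So the mapping $\BL\mapsto M_\BL$ can be taken to
be Borel. Isomorphic orders give the same theory up to a renaming of constants, and countable atomic
models are unique. Thus (M1) holds.

\begin{cla}\label{Cdcl}
Let $\bar e'=\bar d'a'$ be a tuple from $M_\BL$ having the same type as $\bar e$, and let $D'_{a'}$ be
the corresponding interval. Then $D'_{a'}\cap M_\BL\subset\dcl(\bar e\cup\bar e'\cup I)$.
\end{cla}
\dok
Let $y\in D'_{a'}\cap M_\BL$. The type $\tp(y\bar e'/\bar e\cup I)$ is isolated, and hence so is
$\tp(y/\bar e\cup\bar e'\cup I)$. By Fact \ref{Flex}(a), which also holds for $\bar e'$, the isolating
formula has a least solution. Being complete, it has no other solution.
\kdok

If $x\in D_a$ is at infinite distance from all points of $I\cup\{0,a\}$, then, by Claim \ref{Cpure},
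$x$ and $x+1$ have the same type over $\bar e\cup I$. So $x\notin M_\BL$, by Claim \ref{Cdcl} for
$\bar e'=\bar e$. Thus each element of $D_a\cap M_\BL$ either is at finite distance from $0$ or $a$,
and then belongs to $\dcl(\bar e)$, or realizes $p$ and is at finite distance from a unique $a_l$. In
the second case let $\lambda(x):=l$.

We check that $\langle\bar e,p,\lambda\rangle$ is an $\BL$-chain. Condition (C1) is clear. For a tuple
$\bar c$ from $M_\BL$, let its type over $\bar e\cup I$ be isolated by a formula over
$\bar e\cup I_{F_0}$, where $F_0$ is finite. By Claim \ref{Catom}, each relation on $D_a$ definable over
$\bar e\cup\bar c$ is definable over $\bar e\cup I_{F_0}$. So, for finite $F\supset F_0$, the type over
$A_F$ of a tuple from $D_a$ is determined by its type over $\bar e\cup I_F$. Now (C3) follows from
Claim \ref{Cpure}. So does (C2), since $x$ and $x+1$ have the same type over $A_F$ whenever
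$\lambda(x)\notin F$.

For (M2), let $\bar e'$ be the kernel of the second chain, $\bar c:=\bar e\bar e'$ and
$y\in p'(M_\BL)$. By Claim \ref{Cdcl} we have $y=t(\bar x)$ for a $\bar c$-definable function $t$ and
some $\bar x\in D_a^m$. The lexicographically least such $\bar x$ is interdefinable with $y$ over
$\bar c$, and so it lies in $M_\BL$. After deleting its terms which belong to $\dcl(\bar e)$, we obtain
a tuple from $p(M_\BL)$. This proves (\ref{Edep}) and finishes Case A.

\subsection{Case B: sequential theories}

Now $\bar d=\emptyset$, the element $a$ realizes an arbitrary limit type, and $\bar e=a$.

\begin{cla}\label{Cbase}
There is a countable model $M_0\ni a$ such that

(a) each subset of $D_a^m$ definable over $M_0$ is definable over $a$;

(b) $\dcl(M_0\cup I)$ is an elementary submodel, for each $I\subset D_a$.
\end{cla}
\dok
(a) For a formula $\theta(\bar x,\bar y)$ consider the partial type over $a$ saying that
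$\theta(D_a^m,\bar y)$ differs from every $a$-definable set. By Fact \ref{Flex}(b), no consistent
formula over $a$ implies this type. Let $M_0$ omit all these countably many types.

(b) Let $\varphi(y,\bar x,\bar w)$ be a formula, where $y$ is in the home sort and $|\bar x|=m$. For
each standard $v$ the following is true: for every $\bar w$ some element codes a function $h$ on
$[0,v]^m$ such that
$$
\forall\bar x\in[0,v]^m\;\big(\exists y\,\varphi(y,\bar x,\bar w)\Rightarrow
\varphi(h(\bar x),\bar x,\bar w)\big).
$$
By transfer it is true for $v=a$. If $\bar w$ is from $M_0$, then such a code exists in $M_0$. So the
Tarski--Vaught test applies.
\kdok

\begin{cla}\label{Cram}
There are infinite $a$-definable sets $D_a=X_0\supset X_1\supset\dots$ such that, for each $m\geq 1$,
each $a$-definable $m$-ary relation $\varphi$ on $D$ and each $a$-definable function
$t:D^m\rightarrow D$, some $X_k$ satisfies (R1)--(R3).
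\end{cla}
\dok
Enumerate the pairs consisting of a formula $\varphi(v,\bar x)$ and a $\emptyset$-definable function
$t(v,\bar x)$ from $D^{1+|\bar x|}$ to $D$. We construct sets $X_k(v)$, each defined by one formula
with the parameter $v$, starting with $X_0(v)=[0,v]$.

For standard $v$, consider the subsets of $X_k(v)$ which satisfy (R1)--(R3) for the $k$-th pair and
have the largest possible size. Let $X_{k+1}(v)$ be the least of them, in the order used in
Fact \ref{Flex}. This is expressed by one formula, because we can quantify over all subsets of $[0,v]$
and all injections between them, uniformly in standard $v$.

By transfer, $X_{k+1}(a)$ is a subset of $X_k(a)$ satisfying (R1)--(R3). For $r$ and $R$ as in
Fact \ref{FR}, the implication $|X_k(v)|\geq R\Rightarrow|X_{k+1}(v)|\geq r$ transfers as well. So, by
induction, all the sets $X_k:=X_k(a)$ are infinite.
\kdok

By compactness there is an increasing family $\{a_q:q\in{\mathbb Q}\}$ in $\bigcap_kX_k$. By (R1) and
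Claim \ref{Cbase}(a) it is order indiscernible over $M_0$. Let $p:=\tp(a_q/a)$. For a given $\BL$,
embed $\BL$ into $\mathbb Q$ by the usual recursion, let $I=\{a_l:l\in\BL\}$ be the corresponding
subfamily, and put
$$
M_\BL:=\dcl(M_0\cup I).
$$
This is a model, by Claim \ref{Cbase}(b). The construction is Borel and, by indiscernibility, it
preserves isomorphism. So (M1) holds.

\begin{cla}\label{Csupp}
Each $b\in D_a\cap M_\BL$ is interdefinable over $a$ with a finite tuple from $I$. Moreover,
$p(M_\BL)=I$.
\end{cla}
\dok
The element $b$ is the value of an $M_0$-definable function at an increasing tuple $\bar x\in I^m$,
where $m\geq 1$. By Claim \ref{Cbase}(a), applied to the graph of that function, we have $b=t(\bar x)$
for an $a$-definable $t:D^m\rightarrow D$. Let $X_k$ satisfy (R2) and (R3) for $t$. Since $X_k$ is
$a$-definable, (R2) shows that $b$ and $\bar x\upharpoonright S$ are interdefinable over $a$. If $b$
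realizes $p$, then $b\in X_k$ and, by (R3), $b$ is a term of $\bar x$.
\kdok

Let $\lambda(a_l):=l$. Then (C1) is trivial. Each finite tuple $\bar c$ from $M_\BL$ lies in
$\dcl(M_0\cup\lambda^{-1}[F_0])$ for some finite $F_0$, and (C2) and (C3) follow from the
indiscernibility of $\{a_q:q\in{\mathbb Q}\}$ over $M_0$. So $\langle a,p,\lambda\rangle$ is an
$\BL$-chain.

For (M2), the two kernels $a$ and $a'$ belong to the same $\emptyset$-definable linear order $D$. By
symmetry we can assume that $a'\leq a$. Then $p'(M_\BL)\subset D_a$, and Claim \ref{Csupp} gives
(\ref{Edep}) for $\bar c=a$. This finishes Case B and the proof of Theorem \ref{T4}.
\kdok

\begin{cor}\label{Cor}
(a) If $\CT$ has an infinite discrete order, then $F_2\leq_B\;\cong_\CT$.

(b) A small theory of a linearly ordered structure is Borel complete or eliminates the quantifier
$\exists^\infty$.
\end{cor}
\dok
(a) If $\CT$ is not small, use Theorem \ref{TM}. Otherwise $\CT$ is Borel complete, so
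$\cong_{\CT'}\;\leq_B\;\cong_\CT$ for any non-small $\CT'$, and Theorem \ref{TM} applies to $\CT'$.

(b) Suppose that a formula $\varphi(x,\bar y)$ has finite instances of unbounded size. By compactness
it has an infinite instance on which the order is discrete. Now use Theorem \ref{T4}.
\kdok

\section{A counterexample}\label{S5}

In this section we show that Corollary \ref{Cor}(a) cannot be improved. In fact, no interpreted
structure, however complicated, forces a theory to be Borel complete.

\begin{te}\label{T5}
(a) For each theory $\CT_0$ there is a complete theory $\CT$, in a countable language, such that a
unary predicate defines a model of $\CT_0$ in each model of $\CT$, and $\cong_\CT\;\sim_B F_2$.

(b) There is a structure in a countable language whose whole domain is discretely ordered and whose
theory $\CT'$ satisfies $\cong_{\CT'}\;\sim_B F_2$. In particular, $\cong_{\CT'}$ is Borel and $\CT'$
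is not Borel complete.
\end{te}

We add to $\CT_0$ infinitely many layers of new points, each point carrying a real. Two points of a
layer with the same real will force a type to be realized in the preceding layers. So a model will
either be homogeneous, or have its layers labelled by reals. In both cases it will essentially be
determined by the types which it realizes.

\subsection{Construction}

We can assume that the language $L_0$ of $\CT_0$ is relational, and the functions below are represented
by their graphs. Given a complete $L_n$-theory $\CT_n$, we define $L_{n+1}$ and $\CT_{n+1}$. The
dependence of the new symbols on $n$ is suppressed.

Enumerate the $L_n$-formulas $\varphi_i(\bar v,w)$, $i\in\omega$, where $|\bar v|=n$. For a
$(2n+1)$-tuple $u=\langle\bar v,w,\bar v'\rangle$ let
$$
\psi_j(u,y):=\bigwedge_{i<j}\big(\varphi_i(\bar v,w)\Leftrightarrow\varphi_i(\bar v',y)\big),\qquad
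\theta_j(u,y):=\bigwedge_{k\leq j}\big(\exists z\,\psi_k(u,z)\Rightarrow\psi_k(u,y)\big).
$$
Then $\theta_{j+1}$ implies $\theta_j$. Also $\forall u\,\exists y\,\theta_j(u,y)$ is valid: take a
solution of $\psi_k(u,y)$ for the largest $k\leq j$ for which there is one. If $\bar v$ and $\bar v'$
have the same $L_n$-type, then each $\psi_k(u,y)$ has a solution. Therefore, for $L_n$-types,
\begin{equation}\label{Etheta}
\tp(\bar v)=\tp(\bar v')\;\mbox{ and }\;\textstyle\bigwedge_{j\in\omega}\theta_j(u,y)
\quad\mbox{imply}\quad\tp(\bar vw)=\tp(\bar v'y).
\end{equation}

The language $L_{n+1}$ adds to $L_n$ a unary predicate $N$, whose complement we denote by $X$, unary
predicates $P_i$ on $X$ for $i\in\omega$, a binary relation $<$ on $X$, and functions
$$
\pi:X\rightarrow N^{2n+1},\qquad\rho:X\rightarrow N,\qquad
g:\{\langle c,d\rangle\in X^2:c\neq d\}\rightarrow N .
$$
The {\it real of} $c\in X$ is the characteristic function $r(c)\in2^\omega$ of $\{i:P_i(c)\}$. For two
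binary sequences $s$ and $s'$, let $\Delta(s,s')\leq\omega$ be the length of their longest common
initial segment. The theory $\CT_{n+1}$ says the following.
\begin{itemize}\itemsep 0mm
\item[(A1)] $N$ is a model of $\CT_n$, the relations of $L_n$ hold only inside $N$, the new symbols
have the domains described above, and $<$ is a linear order on $X$.
\item[(A2)] For each $j\in\omega$: if $c\neq d$ and $\Delta(r(c),r(d))\geq j$, then
$N\models\theta_j(\pi(c),g(c,d))$.
\item[(A3)] For all $0\leq k\leq m<\omega$ and $s\in2^{<\omega}$: let $c_1<\dots<c_m$ be points of $X$
none of whose reals extends $s$, and let $\delta_i:=\Delta(s,r(c_i))$. Let $u\in N^{2n+1}$ and
$b,y_i,z_i\in N$ satisfy
$$
N\models\theta_{\delta_i}(u,y_i)\land\theta_{\delta_i}(\pi(c_i),z_i),\quad\mbox{for }1\leq i\leq m .
$$
Then there is $c\in X$, lying above exactly $k$ of the points $c_i$, such that $r(c)$ extends $s$,
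$\pi(c)=u$, $\rho(c)=b$, $g(c,c_i)=y_i$ and $g(c_i,c)=z_i$.
\end{itemize}
Each instance of (A3) is a first order sentence, because $\delta_i<|s|$. By (A3), the order $<$ is
dense and has no end-points.

\begin{cla}\label{Cstep}
(a) Each countable model of $\CT_n$ is the $N$-part of a countable model of $\CT_{n+1}$.

(b) The theory $\CT_{n+1}$ is complete, and the $L_{n+1}$-type of a tuple from $N$ is determined by its
$L_n$-type in $N$.
\end{cla}
\dok
(a) Keeping $N$ fixed, we add the points of $X$ one at a time, with pairwise different reals, so that
each of the countably many requirements (A3) is eventually met. When a point $c$ is added, the values
of $g$ prescribed by the requirement satisfy (A2). For any other existing point $d$ the number
$\Delta(r(c),r(d))$ is finite. Since $\forall u\,\exists y\,\theta_j(u,y)$ holds for all $j$, the values
$g(c,d)$ and $g(d,c)$ can be chosen in accordance with (A2).

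(b) Take two $\omega$-saturated models of $\CT_{n+1}$. Consider the finite partial isomorphisms $f$
between them whose domain is closed under $\pi$, $\rho$ and $g$, and whose restriction to $N$ is
$L_n$-elementary. The empty mapping is one of them, since $\CT_n$ is complete. Both assertions follow
once we show that these mappings form a back-and-forth system.

A point of $N$ can be added to the domain of $f$ by saturation. Let $c\in X$ be a new point and let
$c_1<\dots<c_m$ be the points of $X$ in the domain. First add to the domain the terms of $\pi(c)$ and
the elements $\rho(c)$, $g(c,c_i)$ and $g(c_i,c)$. We need a point in the second model having the real
$r(c)$, the corresponding position among the points $f(c_i)$, and the corresponding values of $\pi$,
$\rho$ and $g$. By saturation it is enough to obtain this with the first $j$ digits of the real
prescribed, for each large $j$.

Let $j$ exceed all finite numbers among $\Delta(r(c),r(c_i))$. Choose a finite
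$s\supset r(c)\upharpoonright j$ which is an initial segment of no $r(c_i)$. Then
$\Delta(s,r(c_i))\leq\Delta(r(c),r(c_i))$ for all $i$. So (A2) in the first model and the elementarity
of $f$ on $N$ give the hypotheses of (A3) in the second model, and (A3) provides the point. The other
direction is symmetric.
\kdok

By Claim \ref{Cstep} there are countable models $W_n\models\CT_n$ such that $W_n$ is the $N$-part of
$W_{n+1}$. Let $W:=\bigcup_nW_n$, with all the relations of $\bigcup_nL_n$ and with one more relation:
the linear order $\prec$ on $W\setminus W_0$ which is the sum, over $n\in\omega$, of the ordered
{\it layers} $W_{n+1}\setminus W_n$. Let $\CT:=\Th(W)$.

\subsection{Proof}

Let $M$ be a countable model of $\CT$. The predicates naming the sets $W_n$ define structures
$M_n\models\CT_n$, where $M_n$ is the $N$-part of $M_{n+1}$. The remainder
$M_\infty:=M\setminus\bigcup_nM_n$ takes part in no relation except $\prec$. It is a final segment of a
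dense order without end-points, so its order type is $0$, $\eta$ or $1+\eta$.

A point of a layer is {\it solitary} iff no other point of that layer has the same real. The model $M$
is {\it labelled at} $n$ iff each $b\in M_n$ is equal to $\rho(c)$ for some solitary
$c\in M_{n+1}\setminus M_n$.

\begin{cla}\label{Chom}
Suppose that $M$ is not labelled at $n$. If $\bar v,\bar v'\in M_n^n$ have the same type in $M_n$ and
$w\in M_n$, then there is $y\in M_n$ such that $\bar vw$ and $\bar v'y$ have the same type in $M_n$.
\end{cla}
\dok
Let $b\in M_n$ witness that $M$ is not labelled at $n$, and let $u:=\langle\bar v,w,\bar v'\rangle$. By
(A3) there is $c\in M_{n+1}\setminus M_n$ such that $\pi(c)=u$ and $\rho(c)=b$. This point is not
solitary, so $r(d)=r(c)$ for some $d\neq c$ in the same layer. By (A2) and (\ref{Etheta}), the element
$y:=g(c,d)$ is as required.
\kdok

Let $\Tp(M)$ be the set of all pairs $\langle n,q\rangle$ such that $q$ is a complete $L_n$-type realized
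in $M_n$ by a finite tuple. Let $\varepsilon(M)=1$ if $M$ is labelled at infinitely many $n$, and
$\varepsilon(M)=0$ otherwise.

\begin{cla}\label{Cinv}
Countable models $M$ and $M'$ of $\CT$ are isomorphic iff $\Tp(M)=\Tp(M')$,
$\varepsilon(M)=\varepsilon(M')$ and the orders $M_\infty$ and $M'_\infty$ are isomorphic.
\end{cla}
\dok
The conditions are clearly necessary. Assume that they hold. It is enough to find an isomorphism between
$\bigcup_nM_n$ and $\bigcup_nM'_n$ in the language $\bigcup_nL_n$. Indeed, it preserves $\prec$ and,
together with an isomorphism of the remainders, gives $M\cong M'$.

\medskip\noindent
{\bf Case 1:} $\varepsilon(M)=\varepsilon(M')=1$.
The set $\Tp(M)$ tells which reals occur in each layer, and which of them occur more than once. So there
is a bijection $f$ between the solitary points of $M$ and those of $M'$ which preserves layers and
reals. Let $\bar c$ be a tuple of solitary points lying in $M_n$. Its $L_n$-type is realized in $M'_n$,
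and the only possible realization is $f\bar c$. Hence the assignment $\rho(c)\mapsto\rho(f(c))$, for
solitary $c$, is well defined and injective, and it preserves all relations and their negations. As
both models are labelled at infinitely many $n$, its domain is $\bigcup_nM_n$ and its range is
$\bigcup_nM'_n$.

\medskip\noindent
{\bf Case 2:} $\varepsilon(M)=\varepsilon(M')=0$.
Consider the finite mappings $\bar b\mapsto\bar b'$ such that, for some $n$, the tuples lie in $M_n$ and
$M'_n$ and have the same $L_n$-type. By Claim \ref{Cstep}(b) the same is then true for all larger $n$. We
show that these mappings form a back-and-forth system.

Let $\bar b\mapsto\bar b'$ be such a mapping and $x\in\bigcup_nM_n$. Choose $n\geq|\bar b|$ so large
that $\bar bx$ lies in $M_n$, the $L_n$-types of $\bar b$ and $\bar b'$ agree, and $M'$ is not labelled
at $n$. Since $\Tp(M)=\Tp(M')$, the $L_n$-type of $\bar bx$ is realized in $M'_n$ by some $\bar vw$. If
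$\bar b$ is empty, map $x$ to $w$. Otherwise, extend $\bar v$ and $\bar b'$ to length $n$ by repeating
their last terms, and apply Claim \ref{Chom} in $M'$. We obtain $y$ such that $\bar b'y$ has the
$L_n$-type of $\bar bx$. The other direction is symmetric.
\kdok

The three invariants from Claim \ref{Cinv} are coded together by a countable set of reals, and an
enumeration of that set is obtained from $M$ by a Borel mapping. Hence $\cong_\CT\;\leq_B F_2$. By (A3)
and compactness, every real is the real of a point of the first layer in some model of $\CT$. So $\CT$
is not small, and Theorem \ref{TM} gives $F_2\leq_B\;\cong_\CT$. This proves part (a) of
Theorem \ref{T5}.

For part (b), take $\CT_0=\Th({\mathbb Z},<)$. Each model $M$ of $\CT$ is definably linearly ordered by
putting $M_0$, with its own order, below $\langle M\setminus M_0,\prec\rangle$. Let $M^+$ be the structure
with domain $M\times M_0$ and with the following relations:
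\begin{itemize}\itemsep -1mm
\item the lexicographic order;
\item the preimages, under the first projection, of equality and of the relations of $M$;
\item the relation ``the second coordinate of $x$ equals the first coordinate of $y$''.
\end{itemize}
The order of $M^+$ is discrete, because $M_0$ is discrete and has no end-points. Let $\CT':=\Th(W^+)$.
Since $M^+$ is uniformly interpreted in $M$, it is a model of $\CT'$.

Conversely, $W$ is a definable quotient of $W^+$. Both coordinate mappings into that quotient are
definable, and $\CT'$ says that they identify the whole structure with the product described above. So
each model of $\CT'$ is isomorphic to $M^+$, where $M\models\CT$ is its quotient. Both constructions are
Borel, and they are mutually inverse up to isomorphism. Therefore
$\cong_{\CT'}\;\sim_B\;\cong_\CT\;\sim_B F_2$.
\kdok

\end{document}
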